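\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title{Orbifold Biquotients of $SU(3)$: Short Proofs and a Flat Klein Bottle}
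\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yeroshkin classified the orbifold biquotients of $SU(3)$ and showed that one of them, of dimension 5, has almost positive curvature. We give short, self-contained proofs of both theorems. The search for 0-curvature planes comes down to one eigenvector and one angle. We also correct the description of the set of points where such planes occur: the flat 2-torus of the original statement is immersed, and it doubly covers an embedded Klein bottle.
\end{abstract}
\maketitle

\section{Introduction}

Many constructions of positive sectional curvature begin with a non-negatively curved metric that has few 0-curvature planes, and depend on knowing exactly where those planes are. A recent instance is \cite{BH}. A non-negatively curved space has \emph{almost positive curvature} if all planes are positively curved at almost every point.

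Since \cite{GM} and \cite{EHab}, the standard supply of such metrics has come from biquotients. These are the orbit spaces $G//U$ of a compact Lie group $G$ under a closed subgroup $U\subset G\times G$ acting by $(u_1,u_2)\cdot g=u_1gu_2^{-1}$. For almost positively curved examples see \cite{Wi} and \cite{Ke}, and for orbifold quotients of $SU(3)$ by tori see \cite{FZ} and \cite{WZ}. As in \cite{Y}, an \emph{orbifold biquotient} is one for which all stabilizers are finite. (A wider notion is studied for $Sp(2)$ in \cite{CR}.) We leave out the trivial cases in which $U$ or $G//U$ is a point.

This note reproves the two main theorems of Yeroshkin's paper \cite{Y}. The first is the classification.

\begin{mthm}\label{ThmA}
Up to conjugation and exchange of the two sides, the orbifold biquotients $SU(3)//U$ with $U$ connected are:
\begin{enumerate}
\item the homogeneous spaces $S^5$, $\CP^2$, $SU(3)/S^1_{p,q}$, $SU(3)/T^2$ and the Wu manifold $SU(3)/SO(3)$;
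\item the generalized Eschenburg spaces and orbifolds, where $U=S^1$ or $T^2$;
\item the weighted projective planes, where $U=U(2)$ or $SU(2)\times S^1$;
\item the orbifolds $S^1_{p,q}\backslash SU(3)/SO(3)$;
\item a single orbifold $\calO^5=SU(3)//SU(2)$.
\end{enumerate}
\end{mthm}

Here $S^1_{p,q}=\{\diag(z^p,z^q,\bar z^{p+q})\}$. In the last case, $SU(2)$ acts on the left as a block subgroup and on the right through its double covering of $SO(3)$. The second theorem concerns this orbifold.

\begin{mthm}\label{ThmB}
There are a metric of almost positive curvature on $\calO^5$ and a totally geodesic isometric immersion of a flat 2-torus into $\calO^5$, with image $\Sigma$, such that:
\begin{enumerate}
\item a point carries a 0-curvature plane iff it lies in $\Sigma$, and no point of $\Sigma$ is singular;
\item the 0-curvature planes are precisely the tangent planes of $\Sigma$.
\end{enumerate}
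Moreover, $\Sigma$ is an embedded Klein bottle, doubly covered by the torus.
\end{mthm}

The last sentence corrects \cite{Y}, where $\Sigma$ itself is said to be a 2-torus. We use the same metrics as \cite{Y}, so for those metrics the word ``torus'' is right only in the immersed sense. Remark \ref{RmkFix} exhibits the identification that was missed. Whether some other metric has an embedded torus in place of $\Sigma$ is decided neither there nor here. The following consequence, also from \cite{Y}, is unaffected.

\begin{mcor}\label{CorC}
A circle acts isometrically on $\calO^5$, and the 4-dimensional Alexandrov space $\calO^5/S^1=SU(3)//U(2)$ has positive curvature.
\end{mcor}

For Theorem \ref{ThmA}, we replace the list of groups of rank at most 2 by one $\su(2)$ ideal and its centralizer. For Theorem \ref{ThmB}, we keep Yeroshkin's plan, which is modeled on \cite{EHab}: move the point into $U(2)$ so that the plane contains $\diag(i,i,-2i)$, then look for a second vector. In \cite{Y} this takes six reductions and the entrywise solution of three horizontality equations. Here a simple eigenvalue and a rank one matrix give the reduction, and the three equations become the single identity $\Ad(g)B=2\langle B,I\rangle I$. We also write down the flats explicitly. We thereby avoid the curvature of $SU(3)/SU(2)$, the determination of the singular locus, and the appeal to Wilking's theorem on flats in normal biquotients \cite{Wi}, although our check that the flats stay horizontal is the idea behind that theorem.

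\section{Preliminaries}\label{SecPrelim}

Let $G=SU(3)$, with $\langle A,B\rangle=-\frac12\tr(AB)$ on $\fg$. Let $H=SU(2)\subset L=U(2)$ be the upper left block subgroups, so that $L$ is the stabilizer of the line $\bbC e_3$. Let $K=SO(3)$ be the subgroup of real matrices. The $\fk$-component $A^\fk$ of $A\in\fg$ is its real part. Put
\[
I=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad
J=\diag(i,-i,0),\qquad X=\diag(i,i,-2i).
\]
Then $\fl=\bbR X\oplus\fh$ is the centralizer of $X$, and $X$ is orthogonal to both $\fh$ and $\fk$.

Identify $\fh$ with $\bbR^3$ through the orthonormal basis $(J,IJ,I)$, so that $I$ corresponds to $e_3$. The adjoint representation of $H$ becomes a double covering $\rho:H\to K$, with differential $\psi$. For a unit vector $C\in\fh$, the matrix $\rho(e^{tC})$ is the rotation through $2t$ about $C$. In particular $\psi(I)=2I$. If $C\perp I$, then $\psi(C)$ has nonzero entries only in the third row and column, off the diagonal, so $\psi(C)\perp\fl$. Therefore
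\begin{equation}\label{EqPsi}
\langle B,\psi(C)\rangle=2\langle B,I\rangle\langle I,C\rangle\qquad\text{for all }B,C\in\fh .
\end{equation}
The orbifold $\calO^5$ is the quotient of $G$ by the $H$-action $h\star g=hg\rho(h)^{-1}$.

The first lemma is the usual criterion; compare \cite{EHab} and \cite[Section 2]{Y}.

\begin{lem}\label{LemFree}
A closed subgroup $U\subset G\times G$ has finite stabilizers iff no nonzero $(A,B)\in\fu$ has $A$ conjugate to $B$. In that case $\fu$ has rank at most 2.
\end{lem}

\begin{proof}
The stabilizer of $g$ has Lie algebra $\{(A,B)\in\fu\mid A=\Ad(g)B\}$, which gives the first claim. After conjugation, an abelian subalgebra of $\fu$ consists of pairs of diagonal matrices. Then $(A,B)\mapsto A-B$ injects it into the 2-dimensional space of diagonal matrices in $\fg$.
\end{proof}

We equip $\calO^5$ with the metric used in \cite{Y}, a Cheeger deformation \cite{Ch} along $K$. Fix $\lambda>0$ and give $M=G\times K$ the bi-invariant metric $\langle\cdot,\cdot\rangle\oplus\lambda\langle\cdot,\cdot\rangle$. The group $H\times K$ acts isometrically by
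\[
(h,k)\cdot(g,x)=(hgk^{-1},\rho(h)xk^{-1}).
\]
The map $(g,x)\mapsto gx^{-1}$ identifies $M/K$ with $G$, and $M/(H\times K)$ with $\calO^5$. We take the quotient metric.

The $K$-orbits in $M$ are left cosets and the $H$-orbits are right cosets. Hence a tangent vector is horizontal iff
\begin{equation}\label{EqLR}
\begin{aligned}
&\text{its left translate to the identity is orthogonal to all }(Y,Y),\ Y\in\fk,\text{ and}\\
&\text{its right translate to the identity is orthogonal to all }(C,\psi(C)),\ C\in\fh.
\end{aligned}
\end{equation}
At $(g,1)$, the first condition says that the left translate has the form $\hat A=(A,-A^\fk/\lambda)$ with $A\in\fg$. The right translate is then $(\Ad(g)A,-A^\fk/\lambda)$, and the second condition reads
\begin{equation}\label{EqHor}
\langle\Ad(g)A,C\rangle=\langle A,\psi(C)\rangle\qquad\text{for all }C\in\fh.
\end{equation}
Note that $\lambda$ has dropped out. Let $V_g\subset\fg$ be the space of solutions $A$ of \eqref{EqHor}. The element $(h,\rho(h))\in H\times K$ takes $(g,1)$ to $(h\star g,1)$, and maps $V_g$ to $V_{h\star g}$ by $\Ad(\rho(h))$.

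Call a 2-plane $\sigma\subset V_g$ \emph{commuting} if $[A,B]=[A^\fk,B^\fk]=0$ for all $A,B\in\sigma$. The metric on $M$ is bi-invariant, so the horizontal plane $\hat\sigma$ has non-negative curvature, which vanishes iff $\sigma$ is commuting. By O'Neill's formula \cite{ON}, a Riemannian submersion does not decrease the curvature of horizontal planes. This applies in every orbifold chart, and gives the following form of Eschenburg's criterion \cite{EHab}.

\begin{lem}\label{LemON}
$\calO^5$ has non-negative curvature, and each of its 0-curvature planes is the image of $\hat\sigma$ for some commuting plane $\sigma$.
\end{lem}

\section{Proof of Theorem \ref{ThmA}}\label{SecA}

If $\fu$ is abelian, then $U$ is $S^1$ or $T^2$ by Lemma \ref{LemFree}. This is class (2), which contains $SU(3)/S^1_{p,q}$ and $SU(3)/T^2$.

Suppose $\fu$ is not abelian. Since the quotient is not a point, $\dim\fu\le7$. The only compact simple Lie algebra of dimension at most 7 is $\su(2)$. So $\fu=\fs\oplus\fc$ is a sum of ideals, with $\fs\cong\su(2)$ and $\fc$ of rank at most 1.

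The three representations of $\su(2)$ on $\bbC^3$ are $\phi_0=0$, the inclusion $\phi_1:\fh\to\fg$, and $\phi_2=\psi$. They satisfy $\phi_m(I)=mI$, and the centralizers of their images are $\fg$, $\bbR X$ and $0$ respectively. After conjugation $\fs$ is the image of some $(\phi_m,\phi_n)$, and so contains $(mI,nI)$. Lemma \ref{LemFree} gives $m\ne n$. Exchanging the sides if necessary, we may assume $m<n$.

\emph{Case $(m,n)=(1,2)$.} Here $\fc\subset\bbR(X,0)$. If $\fc\neq0$, then $\fu$ contains $(X+I,2I)$. As noted in \cite{Y}, both components have eigenvalues $0,\pm2i$, contrary to Lemma \ref{LemFree}. So $\fc=0$ and the quotient is $\calO^5$. Its stabilizers are indeed finite, because $|\psi(C)|=2|C|$ for all $C\in\fh$.

\emph{Case $m=0$.} Here $\fc\subset\fg\oplus\bbR X$. If $\fc\cong\su(2)$, then $\fc=[\fc,\fc]\subset\fg\oplus0$. After a conjugation on the left, $\fc$ then contains $(I,0)$. Since $\fs$ contains $(0,I)$, we get $(I,I)\in\fu$, which is impossible. So $\fc$ is either zero or the Lie algebra of the central circle of $U$. The quotient is therefore $G/H=S^5$ (if $n=1$) or $G/K$ (if $n=2$), possibly divided by a circle.

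It remains to describe the circle. Up to conjugation it is generated by $(i\diag(p_1,p_2,p_3),rX)$, with integers $p_j$ and $r$, and $\sum p_j=0$. If $n=2$, then $r=0$ and we are in class (4). The stabilizers are finite iff $p_1p_2p_3\ne0$, since an element of $\fg$ is conjugate into $\fk$ iff its determinant vanishes. If $n=1$, then $U$ is $U(2)$ or $SU(2)\times S^1$, and the circle acts on $ge_3\in S^5\subset\bbC^3$ with weights $p_j+2r$. The stabilizers are finite iff these weights are nonzero, and the quotient is then a weighted projective plane. Any weights $w_j$ arise up to a common factor, by taking $r=\sum w_j$ and $p_j=6w_j-2r$. The case $p_1=p_2=p_3=0$ gives $\CP^2$. \qed

\section{A Klein Bottle in $\calO^5$}\label{SecKlein}

The group $L$ acts on $\fh$ by rotations. Consider the elements that move $I$ through the angle $\pi/3$:
\[
Z=\left\{g\in L\mid\langle\Ad(g)I,I\rangle=\tfrac12\right\}.
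\]
Let $\Sigma$ be the image of $Z$ in $\calO^5$. Put $g_0=e^{\pi J/6}$. In Euler angles, $Z$ is the set of all
\[
z(s,a,b)=e^{sX}e^{aI}g_0\,e^{bI},\qquad s,a,b\in\bbR.
\]

\begin{prop}\label{PropKlein}
Every point of $Z$ has trivial stabilizer in $H$. The coordinates $s$ and $u=2a+b$ identify $\Sigma$ with the Klein bottle obtained from the torus $\bbR^2/(\pi\bbZ)^2$ by the identification $(s,u)\sim(s+\pi/2,-u)$.
\end{prop}

\begin{proof}
The set $Z$ is an orbit of the abelian group $\bbR^3$, so $Z=\bbR^3/\Lambda$, where $\Lambda$ is the set of solutions of $z(s,a,b)=g_0$. For such a solution, $\Ad(e^{bI})$ fixes $\Ad(g_0^{-1})I$, which is not parallel to $I$. Hence $b\in\pi\bbZ$, so $e^{bI}$ is central in $L$ and the equation becomes $e^{sX}e^{(a+b)I}=1$. Thus
\[
\Lambda=\{(s,a,b)\in(\pi\bbZ)^3\mid s+a+b\in2\pi\bbZ\}.
\]

Suppose $g$ and $h\star g$ both lie in $Z$. Then $\rho(h)=(h\star g)^{-1}hg\in L$, so the rotation $\rho(h)$ preserves the axis $\bbR e_3$. It follows that $h$ is $e^{\theta I}$ or $je^{\theta I}$, where $j=e^{\pi J/2}=\diag(i,-i,1)$ and $\rho(j)=\diag(1,-1,-1)$. Conjugation by either $j$ or $\rho(j)$ sends $I$ to $-I$. Since $g_0$ is diagonal, $j\star g_0=\diag(i,i,-1)g_0=e^{\pi X/2}g_0$. Therefore
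\[
e^{\theta I}\star z(s,a,b)=z(s,a+\theta,b-2\theta),\qquad
j\star z(s,a,b)=z(s+\pi/2,-a,-b).
\]
The circle $e^{\theta I}$ acts freely on $Z$, because $(0,\theta,-2\theta)\in\Lambda$ only for $\theta\in2\pi\bbZ$. The map $(s,a,b)\mapsto(s,2a+b)$ takes $\Lambda$ onto $(\pi\bbZ)^2$, so it identifies the quotient of $Z$ by this circle with $\bbR^2/(\pi\bbZ)^2$. On this torus $j$ acts by $(s,u)\mapsto(s+\pi/2,-u)$, which has no fixed point.
\end{proof}

\section{The Curvature of $\calO^5$}\label{SecB}

For $g\in Z$, let $\sigma_g=\spn\{X,\Ad(g^{-1})I\}$.

\begin{prop}\label{PropPlanes}
For each $g\in Z$, the plane $\sigma_g$ lies in $V_g$ and is commuting. Up to the action of $H$, there are no other commuting planes.
\end{prop}

\begin{proof}
Let $g\in G$ and let $\sigma\subset V_g$ be commuting. We argue in three steps.

\begin{enumerate}
\item \emph{After moving $g$ in its orbit, $X\in\sigma$.}

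Commuting elements of $\mathfrak{so}(3)$ are linearly dependent, so $\sigma$ contains some $A\ne0$ with $A^\fk=0$. Then $iA$ is a nonzero, traceless, real symmetric $3\times3$ matrix, so it has a simple eigenvalue. Let $v$ be a corresponding real unit eigenvector. Each element of $\sigma$ commutes with $A$, hence preserves $\bbC v$ and its orthogonal complement, and hence commutes with $i(1-3vv^*)\in\fg$. As $\fg$ has rank 2, the plane $\sigma$ is maximal abelian, so it contains $i(1-3vv^*)$. Acting by an $h$ with $\rho(h)v=e_3$ turns this vector into $X$.

\item \emph{$g\in L$.}

Since $X\perp\fk$, equation \eqref{EqHor} for $A=X$ says that $\Ad(g)X\perp\fh$. We have $\Ad(g)X=i(1-3ww^*)$ with $w=ge_3$, so the upper left $2\times2$ block of $ww^*$ is scalar. This block has rank at most 1, so it is zero. Thus $ge_3\in\bbC e_3$.

\item \emph{$g\in Z$ and $\sigma=\sigma_g$.}

The plane $\sigma$ lies in the centralizer $\bbR X\oplus\fh$ of $X$, so it is spanned by $X$ and some $B\in\fh$. Since $\Ad(g)B\in\fh$, formula \eqref{EqPsi} shows that \eqref{EqHor} for $B$ is equivalent to
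\begin{equation}\label{EqKey}
\Ad(g)B=2\langle B,I\rangle I.
\end{equation}
So we may scale $B$ to be $\Ad(g^{-1})I$, and then \eqref{EqKey} says exactly that $g\in Z$.
\end{enumerate}

Conversely, let $g\in Z$. Then $X\in V_g$ because $\Ad(g)X=X$ is orthogonal to $\fh$ and $\fk$, and $B=\Ad(g^{-1})I\in V_g$ by \eqref{EqKey}. Finally $[X,B]=0$ and $X^\fk=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Fix $g=z(s_0,a_0,b_0)\in Z$ and define $f:\bbR^2\to M$ by
\[
f(s,t)=\left(e^{sX+tI}g,\ e^{-tI/(2\lambda)}\right).
\]
This parametrizes a coset of an abelian subgroup of $M$. So $f$ induces a Euclidean metric on $\bbR^2$ and takes lines to geodesics, and neither the left nor the right translate of its tangent plane to the identity depends on $(s,t)$. The vector $B=\Ad(g^{-1})I\in\fh$ has real part $B^\fk=\langle B,I\rangle I=I/2$. Hence the tangent plane at $f(0,0)=(g,1)$ is $\spn\{\hat X,\hat B\}=\hat\sigma_g$, which is horizontal. By \eqref{EqLR}, $f$ is horizontal everywhere.

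Horizontal geodesics project to geodesics. So $f$ projects to a totally geodesic isometric immersion of the Euclidean plane into $\calO^5$. The image of $f(s,t)$ in $M/K=G$ is $z(s_0+s,\,a_0+t,\,b_0+t/(2\lambda))$. In the coordinates of Proposition \ref{PropKlein}, this immersion is therefore
\[
(s,t)\longmapsto\left(s_0+s,\ 2a_0+b_0+\left(2+\tfrac1{2\lambda}\right)t\right),
\]
which is a covering map onto the Klein bottle and factors through the torus $\bbR^2/(\pi\bbZ)^2$. Thus the injection of the Klein bottle into $\calO^5$ is an immersion, and hence an embedding. Its image $\Sigma$ is flat and totally geodesic, and contains no singular point by Proposition \ref{PropKlein}.

The tangent plane of $\Sigma$ at the image of $g$ is the image of $\hat\sigma_g$, and by the Gauss equation it has curvature zero. By Lemma \ref{LemON} and Proposition \ref{PropPlanes}, every other plane has positive curvature. Since $\Sigma$ is closed and has measure zero, the curvature is almost positive.
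\end{proof}

\begin{rmk}\label{RmkFix}
In the conventions of \cite[Section 5]{Y}, which use a conjugate of our $K$, the points of $\Sigma$ are represented by the matrices
\[
g(s,w)=\begin{pmatrix}\frac{\sqrt3}2&\frac12e^{is}&0\\-\frac12e^{-is}&\frac{\sqrt3}2&0\\0&0&1\end{pmatrix}\diag(w,w,\bar w^2),\qquad |w|=1.
\]
The only identification recorded there is $w\sim-w$, which would give a torus. But for the generator $(K_1,K_2)$ of that paper, the group element $(e^{-\pi K_1/2},e^{-\pi K_2/2})$ acts by
\[
\begin{pmatrix}0&-i&0\\-i&0&0\\0&0&1\end{pmatrix}
g(s,w)
\begin{pmatrix}0&-1&0\\-1&0&0\\0&0&-1\end{pmatrix}^{-1}
=g(\pi-s,iw).
\]
This is the glide reflection of Proposition \ref{PropKlein}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{CorC}]
The circle $e^{sX}$ acts on the left of the first factor of $M$ and commutes with $H\times K$. Together with $H$, it acts on $G$ through the group $\{(e^{sX}h,\rho(h))\}\cong U(2)$.

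The planes at $(g,1)$ orthogonal to the orbit of $S^1\times H\times K$ are the $\hat\sigma$ with $\sigma\subset V_g$ and $\Ad(g)\sigma\perp X$. Such pairs $(g,\sigma)$ form a compact, $H$-invariant set. None of them is commuting, by Proposition \ref{PropPlanes}, since $X\in\Ad(g)\sigma_g$ for $g\in Z$. So their curvatures in $M$ are bounded below by some $\kappa>0$, and by O'Neill's formula the principal stratum of $\calO^5/S^1$ has $\sec\ge\kappa$. The principal stratum of an isometric quotient is dense and convex \cite[Chapter 3]{AB}. By \cite{Pe}, the completion of a geodesic space that locally has curvature $\ge\kappa$ is an Alexandrov space of curvature $\ge\kappa$. Hence $\calO^5/S^1$ has curvature $\geq\kappa$.
\end{proof}

\end{document}
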